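\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm,23.5cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\newcommand{\NSTV}{\textsc{NestedSTV}}
\newcommand{\Count}{\textsc{Count}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{A Core-Stable Version of the Single Transferable Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study committee elections with ranked ballots. The core of such an election can be empty. It is non-empty for single-peaked and for single-crossing preferences, but classic proportional rules miss it even there. Pierczy\'nski and Skowron asked whether one natural rule can be proportional in all elections and core-stable on restricted domains. We give such a rule. It is a polynomial-time version of the Single Transferable Vote, and it never tests whether the election belongs to a domain. It always satisfies Droop proportionality for solid coalitions. It selects from the core, even at the Droop quota, when the preferences are single-peaked, single-crossing, group-separable, or obtained by nesting these structures to any depth. In particular, the core is non-empty for group-separable and nested preferences, which need not be one-dimensional. We also show that strict rankings are essential: with ties, the core can be empty even when voters and candidates lie on a line.
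\end{abstract}

\section{Introduction}

In a committee election, $n$ voters select $k$ of the available candidates. The candidates may be people running for a council, sites for public facilities, or items on a list of search results. In each case a group that makes up a given share of the electorate should control about the same share of the outcome.

The \emph{core} is a strong form of this requirement. A committee is in the core if no group of voters can use its share of the seats to elect a set of candidates that all its members prefer. For approval ballots the notion is due to Aziz et al.~\cite{ABC17}, and Becker, Greger, and Peters~\cite{BGP26} have recently found a rule that always satisfies it. No such rule exists for ranked ballots. There one can approximate the core~\cite{JMW20}, or turn to a weaker axiom. The standard choice is \emph{proportionality for solid coalitions} (PSC)~\cite{Dum84,Woo94,AL20}, the property for which the Single Transferable Vote (STV) is known.

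A third approach is to ask for the exact core whenever the preferences are structured. Aziz et al.~\cite{AEFLS17} showed that single-peaked and single-crossing elections have locally stable committees, which withstand deviations to a single candidate. Pierczy\'nski and Skowron~\cite{PS21} proved that the full core is non-empty on these domains, and on a common generalization called r-STC. Their algorithm relies on the order of voters supplied by the domain, so it is not a rule for general elections. They also showed that STV and the Monroe rule violate the core already for 1D-Euclidean preferences. This led to their main open question. Is there a natural rule that meets strong proportionality axioms in general and is core-stable on restricted domains? They require in particular that the rule does not branch on membership in a domain. The rule of~\cite{BGP26} settles the approval version of this question. This paper concerns the ranked version.

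\subsection*{Our Contribution}

We define a rule, \NSTV, for all elections with strict rankings. It runs in polynomial time and has the following properties.
\begin{enumerate}
\item In every election it satisfies PSC at the Droop quota $n/(k+1)$, as STV does (Theorem~\ref{thm:psc}).
\item It selects from the core at the same quota on single-peaked, single-crossing, and all other r-STC elections. It does the same on group-separable elections, and on all elections built from these by substitution (Theorem~\ref{thm:main}).
\item In any election, structured or not, a simple condition on the count certifies that the outcome is in the core (Theorem~\ref{thm:certificate}).
\end{enumerate}
This answers the question of Pierczy\'nski and Skowron, with Droop PSC as the general axiom. It also gives a new existence theorem. The domains in~\cite{PS21} arrange all voters on one line. Ours allows, for example, single-peaked preferences over parties together with an unrelated single-peaked or single-crossing contest inside each party. To our knowledge, no published result gives a non-empty core for such elections, or for the classic group-separable domain of Inada~\cite{Ina64}.

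The rule works as follows. It reads ``parties'' off the ballots, as sets of candidates that every voter ranks consecutively. It divides the seats among the parties by an STV count, in which the party to be eliminated is the one ranked last most often. It then fills the seats of each party recursively. The difficulty is to decide which ballots take part in a party's internal election. The party's own supporters are not enough, since outsiders can join a deviation, and one deviation can attack many parties at once. We choose the ballots by a \emph{recount}, in which the given party accepts any number of ballots and every other party accepts only as many as its seats cost. These recounts turn out to be compatible with one another. Hence every deviation splits into deviations inside the parties.

Several ingredients have a history. Elimination by last places is due to Coombs~\cite{Coo64}, and Grofman and Feld~\cite{GF04} showed that it finds the Condorcet winner of a single-peaked election. Committees of evenly spaced voters' favourites, which our count produces implicitly, appear in~\cite{AEFLS17,PS21}. Our parties are Tideman's clone sets~\cite{Tid87,EFS12}, and recursion along clone sets is known from single-winner voting~\cite{LLL96,Ber25}. Counting again with a challenger added to the winners is the idea behind Hill's Sequential STV~\cite{Hil94}.

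Finally, since the core is non-empty for approval ballots and for strict rankings on a line, one may hope for a common theorem about weak orders on a line. We show that there is none (Theorem~\ref{thm:ties}).

\section{Preliminaries}

\subsection{Elections and Committees}

An \emph{election} $E=(N,C,k)$ consists of a set $N$ of $n$ voters, a set $C$ of $m$ candidates, and a committee size $k$ with $1\le k\le m$. A \emph{committee} is a $k$-element subset of $C$. Until Section~\ref{sec:ties}, each voter has a strict ranking of $C$, and the list of these rankings is the \emph{profile}. The \emph{restriction} of the profile to $D\subseteq C$ is obtained by deleting all other candidates from the rankings.

As in~\cite{PS21}, voters compare sets lexicographically. A voter \emph{prefers} $T$ to $W$ if $T\neq W$ and her best candidate in the symmetric difference $T\triangle W$ belongs to $T$.

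\subsection{The Core and Solid Coalitions}

\begin{definition}[The core]
A committee $W$ is in the \emph{core} if for each nonempty $T\subseteq C$, fewer than $|T|\cdot n/k$ voters prefer $T$ to $W$. It is in the \emph{Droop core} if for each $T\subseteq C$, at most $|T|\cdot n/(k+1)$ voters prefer $T$ to $W$.
\end{definition}

The Droop core is contained in the core. The quota $n/(k+1)$ cannot be lowered, as is shown by $k+1$ equal groups with different favourites.

\begin{definition}[Droop PSC]
A committee $W$ satisfies \emph{Droop PSC} if the following holds for each $X\subseteq C$ and each positive integer $\ell\le|X|$. If more than $\ell\cdot n/(k+1)$ voters rank all of $X$ above all of $C\setminus X$, then $|W\cap X|\ge\ell$.
\end{definition}

\section{Restricted Domains}

We first recall the domain of~\cite{PS21}.

\begin{definition}[STC and r-STC preferences]
A profile is \emph{single-top-crossing} (STC) if the voters can be ordered so that, for each voter $i$ and each candidate $c$, the voters who prefer $c$ to the favourite of $i$ all lie on the same side of $i$. It is \emph{recursive single-top-crossing} (r-STC) if each of its restrictions is STC, possibly with a different order.
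\end{definition}

Single-peaked and single-crossing profiles are r-STC~\cite{PS21}. For the former, order the voters by their peaks in the restriction. For the latter, use the single-crossing order. The next domain is of a different kind.

\begin{definition}[Group-separable preferences~\cite{Ina64}]
A profile is \emph{group-separable} if each set of at least two candidates can be split into two nonempty parts so that every voter ranks one of the parts entirely above the other.
\end{definition}

\begin{example}\label{ex:gs}
The following profile of $20$ voters is group-separable:
\begin{align*}
4\text{ voters}&\colon\ a\succ a'\succ b\succ b', &
12\text{ voters}&\colon\ b\succ b'\succ a'\succ a,\\
3\text{ voters}&\colon\ a'\succ a\succ b'\succ b, &
1\text{ voter}&\colon\ b'\succ b\succ a\succ a'.
\end{align*}
It is not STC. Indeed, an STC profile in which each candidate is somebody's favourite is single-peaked~\cite{PS21}, so at most two of its candidates are ever ranked last. Here all four are.
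\end{example}

A \emph{clone set} is a nonempty set of candidates that every voter ranks consecutively. A profile is \emph{clone-free} if its only clone sets are the singletons and the set of all its candidates.

\begin{definition}[Nested preferences]
A profile is \emph{nested} if each of its clone-free restrictions is r-STC.
\end{definition}

The name comes from the following operation~\cite{Fis97}. Take two profiles with the same voters and with disjoint candidate sets $A$ and $B$. To \emph{substitute} the second for a candidate $c\in A$, replace $c$ in each voter's ranking of $A$ by her ranking of $B$.

\begin{proposition}\label{prop:nested}
All r-STC profiles and all group-separable profiles are nested. Substituting a nested profile into a nested profile gives a nested profile.
\end{proposition}
\begin{proof}
A restriction of an r-STC profile is r-STC, which gives the first claim. In a group-separable profile, a restriction to three or more candidates splits into two clone sets, one of which is not a singleton. So the clone-free restrictions have at most two candidates, and they are r-STC.

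Now let $D$ be the candidate set of a clone-free restriction of a substitution. If $D\cap B$ is nonempty, it is a clone set of this restriction. Hence $D\subseteq B$ or $|D\cap B|\le1$. In both cases the restriction is, up to renaming, a clone-free restriction of one of the two given profiles.
\end{proof}

\section{Finding Core-Stable Committees by Transferring Votes}

Each voter receives $k+1$ \emph{papers}, each carrying her ranking, and we set $q=n$. Thus there are $(k+1)q$ papers, and $q$ papers make one Droop quota.

The procedure $\Count(D,P,t)$ takes a set $D$ of candidates, a number of seats $t$ with $0\le t\le|D|$, and a set $P$ of exactly $(t+1)q$ papers. It returns $t$ members of $D$. The rule \NSTV{} calls it with all candidates, all papers, and $t=k$. If $t=0$ or $t=|D|$, the procedure returns $\emptyset$ or $D$, respectively. Otherwise it performs four steps.

\begin{description}
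\item[Step 1: Parties.] Partition $D$ into clone sets of the profile restricted to $D$. Use as few sets as possible, but at least two. Call these sets \emph{parties}. Each paper induces a ranking of the parties.

A party $M$ is \emph{full} when it has $|M|$ seats. It is \emph{open} if it is neither full nor eliminated. At any time, each unspent paper of $P$ is \emph{held} by its best open party. When a party is \emph{awarded} a seat, $q$ of the papers it holds are \emph{spent} on it.

\item[Step 2: Surpluses.] While some party holds more than $q$ papers, award it a seat. Let $Q$ be the set of papers that are unspent after this step, and let $H_M\subseteq Q$ be the set then held by $M$. Note that $|H_M|\le q$.

\item[Step 3: Eliminations.] Eliminate all open parties that hold no papers. Then repeat the following while fewer than $t$ seats have been awarded. If some party holds more than $q$ papers, award it a seat. Otherwise, eliminate the open party that the largest number of unspent papers rank last among the open parties.

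Let $a_M$ be the total number of seats of $M$, and let $b_M$ be the number it received in this step.

\item[Step 4: Recounts.] Elect all members of the full parties. Fix an order of $Q$. For each party $M$ with $a_M<|M|$, do the following.
\begin{enumerate}
\item Give $M$ unlimited room, and give each party $L\ne M$ room for $b_Lq$ papers. Deal out the papers of $Q$ in order, each to its best party that still has room. Let $Q_M$ be the set of papers dealt to $M$.
\item Keep exactly $(b_M+1)q$ papers of $Q_M$, including all of $H_M$. Add the papers spent on $M$ in Step~2, and call the resulting set $P_M$.
\item Elect $\Count(M,P_M,a_M)$.
\end{enumerate}
\end{description}

The procedure leaves some choices open: ties, the papers that are spent or kept, and the order of $Q$. All our results hold however these choices are made.

Let us check that the procedure is well defined. After $t$ seats have been awarded only $q$ papers are unspent, so Step~2 awards at most $t$ seats. As $t<|D|$, some party stays open throughout that step. Lemma~\ref{lem:solid} below shows that Step~3 never runs out of open parties. Since $|Q|=(1+\sum_Lb_L)q$, we have
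\begin{equation}\label{eq:recount}
|Q_M|\ge(b_M+1)q.
\end{equation}
A party $L$ that a paper of $H_M$ prefers to $M$ was full after Step~2, so $b_L=0$. Hence $H_M\subseteq Q_M$, and $P_M$ can be formed. It has $(b_M+1)q+(a_M-b_M)q=(a_M+1)q$ papers, as the recursive call requires. A paper may belong to $P_M$ for several parties $M$.

The running time is polynomial. There are fewer than $2m$ calls, each with at most $n(k+1)$ papers. Clone sets are intervals of the first voter's ranking, so Step~1 is a shortest-path computation over $O(m^2)$ intervals.

\begin{example}
Take the profile of Example~\ref{ex:gs} with $k=2$. There are $60$ papers and $q=20$. The parties $A=\{a,a'\}$ and $B=\{b,b'\}$ hold $21$ and $39$ papers, and each wins a seat in Step~2. The set $P_A$ consists of the $21$ papers of $A$ and the $19$ unspent papers of $B$. At least $9+16$ of these prefer $a'$ to $a$, so $a'$ is elected. The outcome is $\{a',b\}$.

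The supporters of $A$ alone would have chosen $a$. But $\{a,b\}$ is not in the Droop core, since $15>2\cdot20/3$ voters prefer $\{a',b\}$ to it.
\end{example}

\subsection{Proportionality for Arbitrary Preferences}

We begin with the usual argument for STV, applied to parties.

\begin{lemma}\label{lem:solid}
Let $\cX$ be a set of parties with at least $\ell$ members in total. Suppose that a set $S\subseteq P$ of more than $\ell q$ papers ranks these parties above all others. Then $\cX$ contains an open party as long as it has fewer than $\ell$ seats, and it has at least $\ell$ seats after Step~3.
\end{lemma}
\begin{proof}
Let $a$ be the current number of seats of $\cX$. Call the size of a party minus its number of seats its number of \emph{vacancies}. We claim that while $a<\ell$, the open parties of $\cX$ have at least $\ell-a$ vacancies in total, and no paper of $S$ has been spent outside $\cX$.

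This holds at the start. While it holds, all unspent papers of $S$ are held by $\cX$, and there are more than $(\ell-a)q$ of them. Awarding a seat therefore preserves the claim. Eliminations take place only when each party holds at most $q$ papers, so at such a moment more than $\ell-a$ parties of $\cX$ hold papers. At most one party that holds papers is eliminated at a time. Thus at least $\ell-a$ parties of $\cX$ stay open, each with a vacancy. This proves the claim.

Taking all parties and $\ell=t$ shows that Step~3 ends with $t$ seats awarded. At that point only $q$ papers are unspent, so $a<\ell$ is impossible.
\end{proof}

\begin{theorem}\label{thm:psc}
In every election, the committee returned by \NSTV{} satisfies Droop PSC.
\end{theorem}
\begin{proof}
We prove the following by induction on $|D|$. Let $W=\Count(D,P,t)$, let $X\subseteq D$, and let $1\le\ell\le|X|$. If a set $S\subseteq P$ of more than $\ell q$ papers ranks $X$ above $D\setminus X$, then $|W\cap X|\ge\ell$.

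For $t=0$ there is no such $S$, and for $t=|D|$ the statement is clear. Otherwise, let $\cX$ be the set of parties contained in $X$, and let $s$ be their total size. On each paper of $S$, the set $X$ is a prefix and the parties are intervals. So $S$ ranks $\cX$ above all other parties. If $s\ge\ell$, we are done by Lemma~\ref{lem:solid}.

Suppose that $s<\ell$. Then exactly one party $M\notin\cX$ meets $X$. It comes directly after $\cX$ on each paper of $S$, and $|X\cap M|\ge\ell-s$. Consider a moment of Step~2 at which $\cX$ has $a<s$ seats. So far, papers of $S$ have been spent only on $\cX$. Thus more than $(s-a)q$ papers are held by the at most $s-a$ open parties of $\cX$, and Step~2 continues. Hence all parties of $\cX$ become full in Step~2.

If $M$ ends up full, then $X\subseteq W$. Otherwise $M$ is open throughout Step~2. Each paper of $S$ that is not spent on $\cX$ is then spent on $M$ in Step~2 or lies in $H_M$. So $P_M$ contains more than $(\ell-s)q$ papers that rank $X\cap M$ above $M\setminus X$. By induction at least $\ell-s$ members of $X\cap M$ are elected, and $|W\cap X|\ge\ell$.
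\end{proof}

\subsection{Core Stability from Exact Recounts}

Call the recount for $M$ \emph{exact} if \eqref{eq:recount} holds with equality. Equivalently, each party $L\ne M$ is dealt exactly $b_Lq$ papers. In this case no paper is dropped, so $Q_M\subseteq P_M$.

A deviation may involve several parties, while each recount considers only one. For a nonempty set $\cY$ of parties that are not full, define the \emph{joint recount} as in Step~4, with the same order of $Q$, but with unlimited room for all parties of $\cY$. The rule never performs this count. We use it only in the analysis.

\begin{lemma}\label{lem:joint}
If the joint recount deals a paper to $M\in\cY$, then that paper belongs to $Q_M$.
\end{lemma}
\begin{proof}
Run the joint recount and the recount for $M$ side by side. We show by induction that each party outside $\cY$ has always been dealt at least as many papers in the recount for $M$ as in the joint one.

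Suppose that the joint recount deals the next paper $p$ to $K$. Each party that $p$ prefers to $K$ lies outside $\cY$ and has no room in the joint recount. By the induction hypothesis, it has no room in the recount for $M$ either. So in the recount for $M$, either $p$ is dealt to $K$, or $K$ has no room. In both cases the inequalities are preserved. If $K=M$, the second case cannot occur, and so $p\in Q_M$.
\end{proof}

\begin{theorem}\label{thm:certificate}
Consider any election. If all recounts in all calls made by \NSTV{} are exact, then the returned committee is in the Droop core.
\end{theorem}
\begin{proof}
We prove by induction on $|D|$ that each call $W=\Count(D,P,t)$ has the following property: for each $T\subseteq D$, at most $|T|q$ papers of $P$ prefer $T$ to $W$. For the first call this is the definition of the Droop core, since each voter has $k+1$ papers and $q=n$.

No paper prefers a subset of $W$ to $W$, so assume that $T\setminus W\neq\emptyset$. Then $t<|D|$. If $t=0$, then $|P|=q\le|T|q$. In the remaining case, let $\cY$ be the set of parties that meet $T\setminus W$. None of them is full.

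Let $S\subseteq P$ be the set of papers that prefer $T$ to $W$. For $p\in S$, let $M(p)$ be the party containing the best candidate of $p$ in $T\triangle W$. This candidate lies in $T\setminus W$, and parties are ranked consecutively. Therefore:
\begin{enumerate}
\item[(i)] $M(p)\in\cY$, and $p$ prefers $T\cap M(p)$ to $W\cap M(p)$;
\item[(ii)] if $p$ ranks a party $L$ above $M(p)$, then $T\cap L=W\cap L$, and so $L\notin\cY$.
\end{enumerate}

We charge each $p\in S$ to a party. If $p$ was spent in Step~2, charge it to the party on which it was spent. Otherwise, charge it to the party that receives it in the joint recount for $\cY$. The party $M(p)$ is open throughout Step~2 and always has room in the joint recount. So $p$ is charged to $M(p)$ or to a party that it ranks higher. It suffices to show that each party $L$ is charged at most $|T\cap L|\,q$ papers.

First let $L\notin\cY$. If any paper is charged to $L$, then $|T\cap L|=a_L$ by~(ii). At most $(a_L-b_L)q$ papers are charged to $L$ from Step~2, and at most $b_Lq$ from the joint recount. The total is at most $a_Lq$.

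Now let $L\in\cY$. By~(ii), each paper $p$ charged to $L$ has $M(p)=L$. By~(i), it prefers $T\cap L$ to $W\cap L$. Moreover, $p$ was either spent on $L$ in Step~2 or, by Lemma~\ref{lem:joint}, belongs to $Q_L$. Since the recount for $L$ is exact, $p\in P_L$ in both cases. The induction hypothesis for $W\cap L=\Count(L,P_L,a_L)$ bounds the number of such papers by $|T\cap L|\,q$.

Summing over the parties gives $|S|\le|T|q$.
\end{proof}

\subsection{Core Stability for Nested Preferences}

It remains to show that nested preferences make every recount exact. Fix a nested profile and a call with $0<t<|D|$.

Choose one member of each party. The restriction to these candidates is clone-free, because otherwise we could merge some parties and still have at least two. Hence it is r-STC. Let $\cO$ be the set of parties that are open after Step~2. The voters' rankings of $\cO$ are then STC. For the analysis, arrange $Q$ by the corresponding order of voters. This arrangement need not be the order used in Step~4. It has the following property.
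\begin{quote}
$(*)$\quad If $p\in H_L$ and $M\in\cO$, then the papers of $Q$ that prefer $M$ to $L$ all lie on the same side of $p$.
\end{quote}
By $(*)$, no paper of $H_L$ lies between two papers of $H_M$ when $M\ne L$. So the nonempty sets $H_L$ are consecutive blocks. Denote them by $H_1,\dots,H_h$ from left to right, and let $L_1,\dots,L_h$ be the parties that hold them. No paper of $H_i$ prefers a party of $\cO$ to $L_i$, so $(*)$ gives:
\begin{quote}
$(**)$\quad For each $i$ and each $M\in\cO\setminus\{L_i\}$, either all papers of $H_1\cup\dots\cup H_i$ prefer $L_i$ to $M$, or all papers of $H_i\cup\dots\cup H_h$ do.
\end{quote}
For $M=L_j$, the first alternative must hold when $j>i$, and the second when $j<i$. Thus each paper of $H_i$ ranks
\begin{equation}\label{eq:peak}
L_i\succ L_{i+1}\succ\dots\succ L_h
\qquad\text{and}\qquad
L_i\succ L_{i-1}\succ\dots\succ L_1.
\end{equation}

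Only $L_1,\dots,L_h$ survive the start of Step~3. Write $b_i$ for $b_{L_i}$. The next lemma says that Step~3 spreads its seats evenly along the line, although the rule does not know this line.

\begin{lemma}\label{lem:even}
For each $i\in\{1,\dots,h\}$ we have
\[
\sum_{j\le i}|H_j|\ge q\sum_{j\le i}b_j
\qquad\text{and}\qquad
\sum_{j\ge i}|H_j|\ge q\sum_{j\ge i}b_j.
\]
\end{lemma}
\begin{proof}
Let $\Delta_i=\sum_{j\le i}(|H_j|-qb_j)$, so that $\Delta_0=0$ and $\Delta_h=q$. The two inequalities say that $\Delta_i\ge0$ and $\Delta_{i-1}\le q$. We show that $0\le\Delta_i\le q$ for $0<i<h$.

During the loop of Step~3 the open parties form an interval $L_l,\dots,L_r$, and as long as $l<r$ the following holds.
\begin{itemize}
\item Each $L_j$ with $l<j<r$ holds exactly $H_j$ and has received no seat in this step.
\item The papers that are held by $L_l$, or were spent on $L_1,\dots,L_l$ in this step, are exactly those of $H_1\cup\dots\cup H_l$. The symmetric statement holds for $L_r$.
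\end{itemize}
Indeed, this is true at the start. An interior party holds at most $q$ papers, so it is not awarded a seat. By~\eqref{eq:peak}, no paper ranks it last among the open parties, so it is not eliminated. When $L_l$ is eliminated or becomes full, its unspent papers pass to $L_{l+1}$, again by~\eqref{eq:peak}. Likewise the papers of $L_r$ pass to $L_{r-1}$.

Now fix $i$. If $L_i$ and $L_{i+1}$ are both open when Step~3 ends, then $\Delta_i$ is the number of unspent papers in $H_1\cup\dots\cup H_i$. Only $q$ papers are unspent in total, so $0\le\Delta_i\le q$.

Suppose next that $L_i$ is the first of the two to close. It does so as the left end of the interval, and $\Delta_i$ is the number of papers that it passes to $L_{i+1}$. So $\Delta_i\ge0$. We prove the upper bound by induction over such indices $i$, which form an initial segment. If $L_i$ was eliminated, it held at most $q$ papers. If it became full, then $b_i\ge1$, because it was not full after Step~2. In that case
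\[
\Delta_i\le\Delta_{i-1}+|H_i|-q\le\Delta_{i-1}\le q.
\]

If $L_{i+1}$ is the first to close, the same argument applies from the right, with $\sum_{j>i}(|H_j|-qb_j)=q-\Delta_i$ in place of $\Delta_i$.
\end{proof}

\begin{lemma}\label{lem:exact}
For nested preferences, every recount is exact.
\end{lemma}
\begin{proof}
Consider the recount for $M$. This party is not full, so $M\in\cO$. If the recount is not exact, some party $L_i\ne M$ is dealt fewer than $b_iq$ papers. Then $L_i$ has room throughout the recount.

By $(**)$ and symmetry, we may assume that all papers of $H_1\cup\dots\cup H_i$ prefer $L_i$ to $M$. By~\eqref{eq:peak}, they also prefer $L_i$ to each $L_j$ with $j>i$. Only $M$ and $L_1,\dots,L_h$ can have any room. So all these papers are dealt to parties in $\{L_1,\dots,L_i\}\setminus\{M\}$. These parties receive fewer than $q(b_1+\dots+b_i)$ papers in total, which contradicts Lemma~\ref{lem:even}.
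\end{proof}

Lemma~\ref{lem:exact} and Theorem~\ref{thm:certificate} give our main result.

\begin{theorem}\label{thm:main}
In every election with nested preferences, \NSTV{} returns a committee in the Droop core.
\end{theorem}

Together with Proposition~\ref{prop:nested}, this yields the following.

\begin{corollary}
The Droop core is non-empty for single-peaked, single-crossing, r-STC, and group-separable preferences, and for all preferences obtained from these by repeated substitution. One polynomial-time rule, which satisfies Droop PSC in all elections, finds a member of it in all these cases.
\end{corollary}

\subsection{An Empty Core for Rankings with Ties}\label{sec:ties}

For weak orders, the lexicographic extension of~\cite{PS21} is as follows. A voter looks at her best indifference class in which $T$ and $W$ have different numbers of members. She prefers the set that has more members there.

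\begin{theorem}\label{thm:ties}
There is an election with weak orders whose core is empty, even though the voters and candidates lie on a line and every voter weakly prefers closer candidates.
\end{theorem}
\begin{proof}
The election consists of three districts. Each district has ten candidates $a_1,\dots,a_5,b_5,\dots,b_1$ and eight voters $u_1,\dots,u_4,v_1,\dots,v_4$. In district $d\in\{1,2,3\}$ the candidates lie, in the listed order, at $100d+1,\dots,100d+10$. The voters $u_s$ lie at $100d$, and the voters $v_s$ at $100d+11$. Their preferences are
\begin{align*}
u_s&\colon\ \{a_1,\dots,a_s\}\succ\{a_{s+1},\dots,a_5\}\succ b_5\succ b_4\succ b_3\succ b_2\succ b_1,\\
v_s&\colon\ \{b_1,\dots,b_s\}\succ\{b_{s+1},\dots,b_5\}\succ a_5\succ a_4\succ a_3\succ a_2\succ a_1.
\end{align*}
The candidates of the other districts are tied in last place. Let $k=8$, so that $n/k=3$.

Any committee $W$ has at most two members in some district. Consider that district. If $W$ contains none of $a_1,\dots,a_4$, then the four voters $u_s$ prefer $\{a_1\}$ to $W$, and $W$ is not in the core. The same holds for $b_1,\dots,b_4$. So we may assume that the members of $W$ in this district are $a_i$ and $b_j$ with $i,j\le4$.

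Let $T=\{a_{i+1},b_{j+1}\}$. Each $u_s$ with $s\ne i$ is indifferent between $a_i$ and $a_{i+1}$, and prefers $b_{j+1}$ to $b_j$. Hence she prefers $T$ to $W$. So does each $v_s$ with $s\ne j$. These are $6=|T|\cdot n/k$ voters, so $W$ is not in the core.
\end{proof}

\section{Extensions, Discussion and Open Questions}

The failure of STV on restricted domains can be repaired without giving up its proportionality guarantee. Changing the elimination criterion and adding recounts gives one rule that is core-stable on three classic domains and on their compositions. We close with a consequence of Theorem~\ref{thm:ties} and two questions that we could not settle.

\subsection{The Core for Additive Utilities}

Voters could compare sets by the sum of their utilities instead of lexicographically. For single-peaked additive utilities, Avramidis, de Berg, and Schmidt-Kraepelin~\cite{ABS26} obtain core stability up to one candidate. The exact core can be empty in that model, even without ties.

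\begin{proposition}
There is an election with strict 1D-Euclidean rankings, and with positive additive utilities consistent with them, whose core is empty.
\end{proposition}
\begin{proof}
In the election of Theorem~\ref{thm:ties}, let each voter have utility $100^{-j}$ for the candidates in her $j$-th indifference class. There are $30$ candidates, so a lexicographically preferred set has strictly greater total utility. Now subtract from each utility $\varepsilon$ times the distance between the voter and the candidate. No voter is equidistant from two candidates, so the utilities induce the strict rankings by distance. For small $\varepsilon>0$ they remain positive, and the finitely many strict comparisons used in the proof remain valid.
\end{proof}

\subsection{Open Questions}

A profile is \emph{value-restricted} if no three voters order three candidates as $abc$, $bca$, and $cab$. Not every such profile is nested. For example, the rankings $abdc$, $bcad$, $cdba$, and $dacb$ form a clone-free, value-restricted profile that is not STC.

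\begin{question}
Is the core non-empty for every value-restricted profile of strict rankings?
\end{question}

Our guarantee for general elections is Droop PSC. Brill and Peters~\cite{BP23} introduced a stronger axiom, rank-PJR+, which STV fails. We do not claim it for \NSTV.

\begin{question}
Is there a natural polynomial-time rule that satisfies rank-PJR+ in all elections and is core-stable on nested preferences?
\end{question}

\end{document}
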